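# Transcendental values in the complexity spectrum of some discrete dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the birational mappings obtained by inverting a $q\times q$ matrix and then permuting its entries. Their complexities have been expected to be algebraic for every $q$. We prove that this is false: for every $q\ge 4\cdot10^7$ we construct a permutation whose complexity is transcendental. This complexity is given by an exact equation and equals $q-16+9/q+O(q^{-2})$. The permutation makes the orders of vanishing along the singular orbit execute a prescribed computation. No regularity of the factorization scheme is assumed.

## I. Introduction and recalls

Matrix inversion and permutations of matrix entries generate symmetries of lattice models of statistical mechanics [1,2]. They also define simple dynamical systems in many variables. Let $\widehat I$ be the inversion of complex $q\times q$ matrices and $t$ a permutation of the $q^2$ entries. Set

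$$\widehat K=t\cdot\widehat I,\qquad \lambda=\lim_{n\to\infty}(\deg K^n)^{1/n},\tag{1}$$

where $K$ is the birational map of $\mathbb P^{q^2-1}$ induced by $\widehat K$. The number $\lambda$ is the *complexity*, or first dynamical degree.

### A. Recalling previous analyses

Abarenkova, Anglès d'Auriac, Boukraa and Maillard [1] examined the $9!$ permutations for $q=3$ and found eighteen complexities, all algebraic. Their exact values rest on factorization schemes observed over finitely many iterations and assumed to persist. They also found algebraic values with linear or polynomial maps in place of $t$. Referring to [2], they stated that the picture extends to arbitrary $q$.

Bellon and Viallet [3] conjectured algebraicity for all birational maps. It holds on surfaces [4], and for matrix inversion composed with the entrywise inverse [5]. On the other hand, Hasselblatt and Propp [6] found monomial maps whose degrees satisfy no linear recurrence. Bell, Diller and Jonsson [7] then found a rational map of transcendental complexity, and with Krieger [8] a birational one.

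The examples of [7,8] compose an adjustable monomial map with a specially designed involution. They leave open the question for (1), where the nonlinear part is fixed and the only freedom is a permutation of coordinates. We know of no earlier transcendental example in this family, even with $t$ an arbitrary invertible linear map. We prove the following.

**Theorem.** *There is a series $F(x)=1+16x-9x^2+\cdots\in\mathbb Z[[x]]$, independent of $q$, with the following property. For every $q\ge4\cdot10^7$, some permutation of the entries of $q\times q$ matrices has a transcendental complexity $\lambda$ satisfying*

$$q=\lambda\,F(1/\lambda),\qquad \lambda=q-16+\frac9q+O(q^{-2}).\tag{2}$$

The idea that a maximum of oscillating linear recurrences produces transcendence is due to [7,8], and we use a Diophantine theorem of [8]. Our contribution is to realize such a maximum in the family (1).

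### B. Factorization scheme and generating functions

We first prove a version of the relation $\mathcal W(x)\beta(x)=qx$ of [1] without their regularity assumption. The argument counts along a singularity pattern, in the spirit of Halburd's method and its extensions [9–11].

Let $N_n=\widehat K^n(M)$, with $M$ generic. Let $\operatorname{ord}$ be the order of vanishing along $H_1=\{\det M=0\}$, and put

$$D_n=\operatorname{ord}\det N_n,\qquad S_n=-\min_{i,j}\operatorname{ord}(N_n)_{ij},\qquad D(x)=\sum_{n\ge0}D_nx^n .$$

Thus $D_0=1$ and $S_0=0$.

The map $\widehat K$ is an isomorphism from the complement of $H_1$ onto the complement of $t(H_1)$. Let $H_{j+1}$ be the closure of $\widehat K^{-1}(H_j\setminus t(H_1))$. It is either empty or an irreducible hypersurface different from $H_1$. Hence the nonempty $H_j$ are distinct. Put $\beta_j=\deg H_j$, with $\beta_j=0$ if $H_j$ is empty.

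The iterate $\widehat K^{j-1}$ identifies the local ring of a nonempty $H_j$ with that of $H_1$. By induction on $n$, the matrix $N_n$ is regular and invertible at the generic point of every hypersurface other than $H_1,\dots,H_{n+1}$. Its entries are homogeneous of degree $(-1)^n$. Counting the zeros and poles of its determinant, and of the common factor of its entries, gives

$$\sum_{j=1}^{n+1}\beta_jD_{n+1-j}=(-1)^nq,\qquad \deg K^n=(-1)^n+\sum_{j=1}^{n+1}\beta_jS_{n+1-j}.\tag{3}$$

With $\beta(x)=\sum_{j\ge1}\beta_jx^j$, the first relation reads

$$(1+x)\,D(x)\,\beta(x)=qx.\tag{4}$$

Moreover $\beta_{n+1}\le q\deg K^n$, because the determinant of the reduced polynomial matrix representing $K^n$ vanishes on $H_{n+1}$. We obtain a criterion.

**Criterion.** *Suppose that $D_n$ and $S_n$ are $O(\mu^n)$ with $\mu\ge1$, and that $D$ has a zero in $|x|<1/\mu$. Then $1/\lambda$ is a zero of $D$ of smallest modulus.*

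Indeed, by (4) the radius of convergence $x_0$ of $\beta$ is that smallest modulus. Since $\beta_j\ge0$, Pringsheim's theorem shows that $x_0$ is itself a zero. The bound on $\beta_{n+1}$ gives $\lambda\ge1/x_0$, and (3) gives $\lambda\le1/x_0$.

## II. Complexity analysis for a family of permutations

We shall keep the iterates close to matrices made of $2\times2$ diagonal blocks. The orders of vanishing within the blocks will serve as the registers of a small machine. The main difficulty is to keep all the other entries negligible forever.

### A. Sizes and depths

Let the entries of the vectors $y,z$ and of the matrix $G$ be independent indeterminates. Put $M_0=(\varepsilon^{-1}yz^T+G)^{-1}$. Its determinant has order one in $\varepsilon$, and its value at $\varepsilon=0$ is

$$Z=G^{-1}-\frac{G^{-1}yz^TG^{-1}}{z^TG^{-1}y}.\tag{5}$$

This is the generic singular matrix. Indeed $Zy=0$, the matrix $\operatorname{diag}(1,\dots,1,0)$ is a specialization of $Z$, and the family is stable under left and right multiplication by invertible matrices. So $\operatorname{ord}$ can be computed as the order in $\varepsilon$ at $M=M_0$.

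Call $\operatorname{sz}g=-\operatorname{ord}_\varepsilon g$ the *size* of $g$. The size of a matrix is the largest size of its entries. Define

$$M_1=t(yz^T+\varepsilon G),\qquad M_{n+1}=t(M_n^{-1}),\qquad \delta_n=\operatorname{sz}\det M_n .$$

For $n\ge1$ we then have

$$N_n=\varepsilon^{(-1)^n}M_n,\qquad D_n=(-1)^nq-\delta_n.\tag{6}$$

Partition the indices into blocks. A matrix $M$ has *depths* $d_B$ if

$$\operatorname{sz}M_{BB'}\le-d_B-d_{B'}\qquad(B\ne B').$$

Suppose that its diagonal blocks $Y_B$ satisfy $\operatorname{sz}Y_B^{-1}\le m_B$, and put $\kappa_B=m_B-2d_B$. Suppose also that $\kappa_B\le-1$ for all blocks, except possibly one with $\kappa_B=0$. Appendix A shows that $M^{-1}$ then has depths $d'_B=d_B-m_B$, and that

$$\operatorname{sz}\det M=\sum_B\operatorname{sz}\det Y_B,\qquad \operatorname{sz}\big((M^{-1})_{BB}-Y_B^{-1}\big)\le-2d'_B+\max_{B'\ne B}\kappa_{B'}.\tag{7}$$

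The exceptional block occurs only when we invert $M_2$. At all later steps the error in (7) has size at most $-2d'_B-1$.

### B. Permutations defined by a program

Let $p=540085$ and $q\ge72p+2$. This includes every $q\ge4\cdot10^7$.

Form $2p$ *units*, labelled $(s,\nu)\in\mathbb Z/p\times\mathbb Z/2$. Each unit has 18 blocks of two indices. Each of the $q-72p$ remaining *extra* indices is a block by itself. Write the diagonal submatrix of block $i$ of a unit as

$$\begin{pmatrix}a_i&e_i\\ c_i&b_i\end{pmatrix}.$$

We call $e_i$ an *edge* and $c_i$ a *corner*. The 55 *slots* of a unit are the positions $a_i,b_i,e_i$ for $1\le i\le18$, together with $c_1$.

Let $\sigma$ be the permutation of the indices that sends block $i$ of unit $(s,\nu)$ to block $i$ of unit $(s+1,\nu+1)$, preserving the order within the block. There is one exception: blocks $1,\dots,4$ of $(0,\nu)$ go to the corresponding blocks of $(1,\nu)$. The extra indices are fixed by $\sigma$.

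A *program* is a family $(\pi_s)_{s\in\mathbb Z/p}$ of permutations of the slots, with $\pi_0=\mathrm{id}$. It defines $t$ as follows.

- The entry in slot $w$ of unit $(s,\nu)$ goes to slot $\pi_s(w)$ of unit $(s+1,\nu)$.
- The extra diagonal entries are permuted cyclically.
- Every other entry goes from position $(j,j')$ to position $(\sigma j,\sigma j')$.

At time $n$, the two units with $s\equiv n\pmod p$ are *active* and the others are *idle*. The $n$-th *move* leads from $M_n^{-1}$ to $M_{n+1}^{-1}$. It rearranges the active slots by $\pi_n$ and then inverts the matrix.

From $M_2^{-1}$ on, we shall maintain the following properties.

**(H1)** Block $i$ of both active units has a depth $d_i\ge1/2$. All other blocks have depth $1/2$.

**(H2)** The extra diagonal entries have size 0. In each idle unit, the 55 slot entries have size 0 and leading coefficients algebraically independent over $\mathbb C$. The other corners of idle units have size at most $-1$.

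**(H3)** Each active unit has 48 *live* slot entries, whose sizes are known exactly and agree in the two units. Its other seven slot entries and its corners $c_2,\dots,c_{18}$ are *void*: we keep only upper bounds for their sizes. A void corner $c_i$ has size at most $-2d_i$.

Property (H2) propagates by itself whenever (7) applies. Idle and extra blocks have $m_B=0$, $\kappa_B=-1$ and determinants of size 0. Their errors in (7) have negative size, so the leading coefficients undergo a birational transformation. We therefore need only follow one active unit.

Twelve live entries are *registers*, of sizes $\xi_1,\dots,\xi_{12}$. The other 36 are *blanks*, of size 0, except between the two gate moves defined below. A block is *at rest* if it has blanks on its diagonal and a void corner.

In all moves except the gate moves, $c_1$ and six edges are void. We describe a move by giving only the blocks that are not at rest. The remaining registers and void entries go on the edges of blocks at rest. The count always works, since each register placed on a diagonal frees one blank for an edge.

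### C. Computing and pumping

Say that the matrix is *clean at depth $d$* if one can take all $d_i=d$ and every void entry has size at most $-2d$.

**Ordinary moves.** Suppose the matrix is clean at depth $d\ge5L$, where $L\ge1$ bounds the absolute values of all live sizes. Consider any arrangement with live diagonals in which each active block has either

- a void corner, or
- four live entries with $\operatorname{sz}(ab)\ne\operatorname{sz}(ec)$.

In the first case $\operatorname{sz}(ec)\le L-2d<\operatorname{sz}(ab)$. So in both cases the determinant of the block has size $\max(\operatorname{sz}(ab),\operatorname{sz}(ec))\in[-2L,2L]$.

Inverting a $2\times2$ block divides its entries by the determinant, up to signs and the exchange of $a$ and $b$. Hence (7) applies with $m_B=3L$. The error has size at most $6L-2d-1<-3L$, so it affects no live size. Void entries end with size at most $6L-2d$.

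*An ordinary move therefore acts on live sizes as blockwise inversion does, and leaves the matrix clean at depth $d-3L$.*

With a void corner, the rule for the sizes is

$$(\operatorname{sz}a,\ \operatorname{sz}b,\ \operatorname{sz}e)\longmapsto(-\operatorname{sz}a,\ -\operatorname{sz}b,\ \operatorname{sz}e-\operatorname{sz}a-\operatorname{sz}b).\tag{8}$$

We use three operations.

- **Negation.** Put register $i$ and a blank on the diagonal of a block with a void edge. Then $\xi_i\mapsto-\xi_i$.
- **Addition and subtraction.** Do the same with register $j$ on the edge. Then $(\xi_i,\xi_j)\mapsto(-\xi_i,\xi_j-\xi_i)$. Combined with a negation, this gives either of $\xi_j\mapsto\xi_j\pm\xi_i$ in two moves.
- **Gate.** Put blanks on the diagonal of block 1, a register of size $u\ne0$ in $e_1$, and a register of size 0 in $c_1$. The other edges hold the ten other registers and the seven void slot entries. Invert twice with no rearrangement in between. All live sizes are restored. The determinants of the block at the two inversions have sizes $\max(u,0)$ and $-\max(u,0)$.

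**The pump.** Ordinary moves use up depth, and the following moves restore it. Suppose that

$$\xi_1=\dots=\xi_6=A\ge1,\qquad -2d\le\xi_j\le0\quad(j\ge7).$$

Suppose also that all $d_i\ge d\ge1/2$, and that the void edges have size at most $g\le0$.

A *cycle* for block $i$ uses two other blocks $i',i''$ and consists of two moves, neither of which moves $c_1$.

- **(P1)** Put registers $1,\dots,6$ on the diagonals of blocks $i,i',i''$, with void edges.
- **(P2)** Put these registers on the diagonals and edges of blocks $i',i''$.

The table gives the result of (7). Here $d_*\ge d$ is the depth of the block at the start of the cycle.

| Block | Size of determinant | $m_B$ | Depth | Live sizes | New bound on a void edge |
|---|---|---|---|---|---|
| at rest | $0$ | $0$ | unchanged | unchanged | $\max(g,-2d)$ |
| used in (P1) | $2A$ | $-A$ | $d_*\to d_*+A$ | $A\to-A$ | $\max(g-2A,-2d)$ |
| used in (P2) | $-2A$ | $A$ | $d_*+A\to d_*$ | $-A\to A$ | no void edge |

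In every row, (H3) gives $\operatorname{sz}(ec)<\operatorname{sz}(ab)$, and $\kappa_B\le-1$. The error $-2d'_B-1$ is strictly below every live size of the output. The corner's bound increases by $2m_B$, so (H3) persists.

Thus a cycle restores the registers and increases $d_i$ by $A$, leaving the other depths unchanged.

A *sweep* consists of the cycles for $i=1,\dots,18$, so it has 36 moves. We split the six void edge entries into two triples and use these alternately in (P1). A sweep that starts with depths at least $d$ and $g\le\min(0,2A-2d)$ then ends with depths at least $d+A$ and $g\le-2d$. By induction:

*Starting clean at depth $d$, $k\ge1$ sweeps restore the registers and leave the matrix clean at depth $d+(k-1)A$.*

### D. The program

Define two integer sequences by

$$\begin{aligned}A_{n+1}&=3A_n-A_{n-1},& A_{-1}&=A_0=1,\\ u_{n+3}&=u_n-u_{n+1}-u_{n+2},& (u_0,u_1,u_2)&=(3,-1,-1).\end{aligned}\tag{9}$$

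Every $u_n$ is odd, and $2A_n\le A_{n+1}\le3A_n$ for $n\ge0$.

We have $u_n=\zeta^n+\bar\zeta^n+\eta^n$, where $\zeta,\bar\zeta,\eta$ are the roots of $X^3+X^2+X-1$. Here $1/2<\eta<1$ and $|\zeta|=\eta^{-1/2}<\sqrt2$. Put

$$\xi(n)=(\underbrace{A_n,\dots,A_n}_{8},\ A_{n-1},\ 4A_n-u_n,\ 2A_n+u_{n+1},\ 2A_n+u_{n+2}).\tag{10}$$

Then $\xi(0)=(1,\dots,1)$, and all coordinates of $\xi(n)$ lie in $[0,7A_n]$. For $n=0,1$ this is a direct check. For $n\ge2$ it follows from

$$|u_n|,\ |u_{n+1}|,\ |u_{n+2}|\le2^{n/2+2}+1\le2A_n.$$

Let $\mathcal S$ be a fixed arrangement in which the twelve registers fill the diagonals and edges of blocks $1,\dots,4$, and the edges of blocks $5,\dots,10$ are void.

*Round $n$* consists of the moves $np+1,\dots,np+p$. It starts from $\mathcal S$ with registers $\xi(n)$, and has four stages.

**1. Opening (2 moves).** Keep the diagonals of blocks $1,\dots,4$. Move their four edge registers to the diagonals of blocks 5 and 6, and put void entries on the edges of blocks $1,\dots,6$. Inversion negates all the registers.

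Next put registers $1,\dots,6$ on the diagonals and edges of blocks 5 and 6. By (8), they return to size $A_n$. The other six registers are now nonpositive.

**2. Pumping (540000 moves).** Perform 15000 sweeps.

**3. Computation (81 moves).**

(a) Negate registers $7,\dots,12$, recovering $\xi(n)$.

(b) Subtract $\xi_1$ fifteen times in all from the other registers and negate $\xi_{10}$, to obtain

$$\omega(n)=(A_n,\underbrace{0,\dots,0}_{7},A_{n-1},u_n,u_{n+1},u_{n+2}).\tag{11}$$

(c) Apply the gate to registers 10 and 2, of sizes $u_n\ne0$ and $0$.

(d) Negate $\xi_9$ and add $\xi_1$ to it three times. Subtract $\xi_{11}$ and $\xi_{12}$ from $\xi_{10}$. After relabelling, the registers are $\omega(n+1)$.

(e) Reverse the operations of (b), obtaining $\xi(n+1)$.

This stage uses 35 additions or subtractions, nine negations and two gate moves.

**4. Closing (2 moves).** Arrange the entries as in $\mathcal S$ and invert. Then apply $\pi_0=\mathrm{id}$ and invert again. The live sizes are unchanged.

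The total is $p$ moves. The rearrangements depend neither on $n$ nor on $q$, so they define a program.

We now check by induction on $n$ that every move is valid. All live sizes prescribed for round $n$ have absolute value at most $L=50A_n$. The largest possible value, $14A_{n+1}\le42A_n$, arises in the closing.

- Appendix B shows that $M_1^{-1}$ has arrangement $\mathcal S$ with registers $\xi(0)$. It also shows that the first opening acts as described and ends clean at depth $1/2$. Its nonpositive registers equal $-1$, so the pump applies.
- For $n\ge1$, suppose round $n$ starts clean at depth $800A_n$. Its opening then consists of two ordinary moves and ends clean at depth $500A_n$. The pump applies again.
- After pumping, the matrix is clean at depth $14999A_n$. The remaining 83 moves use at most $83\cdot150A_n=12450A_n$ of this depth. So they are all ordinary, and the round ends clean at depth $2500A_n\ge800A_{n+1}$.

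This completes the induction.

### E. To sum up

Consider the $j$-th move of round $n$, which inverts $M_{np+j+1}$. By (7), unless it is a gate move, $\delta_{np+j+1}$ is twice the sum of the diagonal sizes in one active unit. This is a fixed integer linear form in $\omega(n)$.

For the two consecutive gate moves, it is $\pm2\max(u_n,0)=\pm(u_n+|u_n|)$. Consequently, for some integer $h\ge2$,

$$\sum_{m\ge2}\delta_mx^m=R(x)+x^h(1-x)\sum_{n\ge0}|u_n|\,x^{pn}.\tag{12}$$

Here $R\in\mathbb Q(x)$ has no pole in $|x|<1/3$. Neither side depends on $q$.

Appendix B gives $\delta_1=-15$ and $\delta_2=24$. By (6),

$$(1+x)D(x)=F(x)-qx,\qquad F(x)=(1+x)\Big(1+15x-\sum_{m\ge2}\delta_mx^m\Big).\tag{13}$$

In particular $F(x)=1+16x-9x^2+\cdots$.

There are 36 active blocks, and $A_n\le3^n$. Hence $|\delta_m|\le3600\cdot3^m$. Also $0\le\operatorname{sz}M_m\le50\cdot3^m$, so $D_m$ and $S_m$ are $O(3^m)$.

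On $|x|=1/100$ we have $|F(x)|<5<|qx|$. By Rouché's theorem, $F(x)-qx$ has exactly one zero in $|x|<1/100$. By the criterion of Section I B, this zero is $1/\lambda$. Thus $q=\lambda F(1/\lambda)$ and $1/\lambda=O(1/q)$, and expanding $F$ gives (2).

Suppose finally that $\lambda$ were algebraic. Evaluating (12) and (13) at $x=1/\lambda$ would make $\sum_n|u_n|w^n$ algebraic at the algebraic point $w=\lambda^{-p}\in(0,1/2)$. Appendix C shows that this is impossible. The theorem is proved.

## III. Various consequences

- **Generating functions.** Both $\beta(x)$ and $\sum_n(\deg K^n)x^n$ have the transcendental radius of convergence $1/\lambda$. A series with rational coefficients that satisfies a linear differential equation with polynomial coefficients has only algebraic singularities. So neither series satisfies such an equation, and in particular neither is rational or algebraic.
- **Stable models.** The map $K$ is algebraically stable on no smooth projective model. Otherwise $\lambda$ would be an eigenvalue of an integer matrix.
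- **The spectrum.** By (2), different values of $q$ give different complexities. The union over $q$ of the spectra for permutations therefore contains infinitely many transcendental numbers. The same holds for the larger family of invertible linear maps composed with inversion.

## IV. Conclusion

Algebraic complexity is not a general property of matrix inversion composed with a permutation of the entries. It fails in every sufficiently large size, although the factorization exponents in our examples follow an explicit rule.

The result does not contradict the $3\times3$ table of [1], and we have not tried to minimize the threshold. We do not know the smallest $q$ for which a transcendental value occurs, or whether one occurs when $t$ is an involution.

## Appendix A: Inverting a nearly block diagonal matrix

Let $Y$ be the block diagonal part of $M$, and put $\Delta=M-Y$. Expand

$$M^{-1}=\sum_{r\ge0}(-Y^{-1}\Delta)^rY^{-1}.$$

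For $r\ge1$, the $(B,B')$ block of the $r$-th term is a sum over chains $B=B_0,\dots,B_r=B'$ whose consecutive members are distinct. Each chain contributes a matrix of size at most

$$-d'_B-d'_{B'}+\sum_{0<j<r}\kappa_{B_j}.$$

All the $\kappa$'s are nonpositive, and of any two consecutive ones at least one is at most $-1$. So the series converges $\varepsilon$-adically and gives the stated depths.

If $B=B'$, then $r\ge2$ and $B_1\ne B$. This gives the error bound in (7).

Finally, the powers of $Y^{-1}\Delta$ tend to zero, so its eigenvalues have negative size. Therefore $\det(1+Y^{-1}\Delta)$ has size 0.

## Appendix B: The first iterates

**The matrix $M_1$.** Permute the coordinates of $y$ and $z$ by $\sigma$, calling the results $y'$ and $z'$, and put $G'=t(G)$. Then

$$M_1=y'z'^T+E+\varepsilon G',$$

where $E$ is supported on the slots and the extra diagonal positions. The extra diagonal entries of $E$ are nonzero.

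Let $X_{s,\nu}\in\mathbb C^{55}$ be the vector of slot entries of $yz^T$ in unit $(s,\nu)$. These vectors are independent generic points of the quadric $Q=\{a_1b_1=e_1c_1\}$. For $s\ne0$, the slot entries of $E$ in unit $(s+1,\nu)$ are

$$\pi_s(X_{s,\nu})-X_{s,\nu+1}.$$

These 55 entries are algebraically independent. Indeed, the closure of $\pi_s(Q)-Q$ is irreducible and contains the hypersurface $Q$. If it equalled $Q$, then $Q$ would be invariant under translation by every point of $\pi_s(Q)$. This is impossible, because $\pi_s(Q)$ contains all coordinate axes.

In the active unit $(1,\nu)$, the slot entries of $E$ in blocks $5,\dots,18$ are the nonzero entries of $X_{0,\nu}-X_{0,\nu+1}$. In blocks $1,\dots,4$ they vanish, because of the exception in the definition of $\sigma$.

Let $J$ be the set of the 16 indices in blocks $1,\dots,4$ of the two active units, and let $J'$ be its complement. Then $E_{J'}$ is invertible and block diagonal. The Schur complement formula gives

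$$(E+\varepsilon G')^{-1}=\begin{pmatrix}\varepsilon^{-1}(G'_J)^{-1}+O(1)&O(1)\\O(1)&E_{J'}^{-1}+O(\varepsilon)\end{pmatrix},$$

and $\det(E+\varepsilon G')$ has order 16. The scalar $1+z'^T(E+\varepsilon G')^{-1}y'$ has a simple pole. The rank-one update formulas therefore give $\delta_1=-15$ and

$$M_1^{-1}=\begin{pmatrix}\varepsilon^{-1}Z_J+O(1)&O(1)\\O(1)&E_{J'}^{-1}+O(\varepsilon)\end{pmatrix}.$$

Here $Z_J$ is (5) formed from $G'_J,y'_J,z'_J$, so it is the generic singular $16\times16$ matrix.

Thus (H2) holds. The active slots have size 1 in blocks $1,\dots,4$ and size 0 in the other blocks. Declaring $c_1$ and the edges of blocks $5,\dots,10$ void, we obtain $\mathcal S$ with registers $\xi(0)$.

**The first move.** Continue to write $J$ for the indices of the first four blocks of the active units. The submatrix of $M_2$ on $J$ is $\varepsilon^{-1}Z'+O(1)$. The matrix $Z'$ has zeros at the eight edges, and its other entries are distinct entries of $Z_J$.

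Any proper subset of the entries of a generic singular matrix is algebraically independent. Specializing $Z'$ to the identity then shows that $Z'$ is invertible and that every diagonal entry of $Z'^{-1}$ is nonzero.

Apply (7) with $J$ as a single block, using the following values.

| Blocks | $d_B$ | $m_B$ | $\kappa_B$ | New depth | Error size at most |
|---|---|---|---|---|---|
| $J$ | $-1/2$ | $-1$ | $0$ | $1/2$ | $-2$ |
| active blocks 5, 6 | $1/2$ | $-1$ | $-2$ | $3/2$ | $-3$ |
| all others | $1/2$ | $0$ | $-1$ | $1/2$ | $-1$ |

We obtain $\delta_2=16+4\cdot2=24$, in agreement with the rule used in Section II E.

In $M_2^{-1}$, all entries within $J$ have size at most $-1$, and the diagonal ones have size exactly $-1$. So $J$ splits again into its original blocks, each of depth $1/2$.

All twelve registers now have size $-1$, the blanks have size 0, and all void entries have size at most $-1$. The corners of blocks 5 and 6 have size at most $-3$. Hence (H1)–(H3) hold.

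**The second move.** This is exactly (P2) with $A=1$ and $d=1/2$, applied to blocks 5 and 6, which have depth $3/2$. It leaves the matrix clean at depth $1/2$, as required.

## Appendix C: A transcendental series

We use Theorem 1.4 of [8]. A related statement for second-order recurrences appears in [12].

> Let $\theta$ be irrational. Let $\rho_1,\dots,\rho_k$ be pairwise multiplicatively independent algebraic numbers of modulus less than one. Let $\gamma:\mathbb R\to\overline{\mathbb Q}^{\,k}$ be 1-periodic, piecewise constant and nonconstant, with discrete discontinuity set $T$. Assume:
>
> (i) For $\tau,\tau'\in T\cup\{0\}$ and $a,b\in\mathbb Z$, the congruence $a\theta\equiv b(\tau-\tau')\pmod1$ implies that $a=0$ and that either $\tau-\tau'\in\mathbb Z$ or $b$ is even.
>
> (ii) For all large $j$, the function $\tau\mapsto\sum_i\gamma_i(\tau)\rho_i^j$ is real, nonconstant, and maximal at $\tau=j\theta$.
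>
> Then $\sum_{j\ge1}\sum_i\gamma_i(j\theta)\rho_i^j$ is transcendental.

Let $w\in(0,1/2)$ be algebraic, and write $\zeta=|\zeta|e^{2\pi i\theta}$.

The cubic $X^3+X^2+X-1$ is irreducible with exactly one real root, so its Galois group is $S_3$. A relation $\zeta^m=\bar\zeta^m$ with $m\ge1$ would therefore imply $\zeta^m=\eta^m$, contradicting $|\zeta|>1>\eta$. Hence $\theta$ is irrational.

Take $(\rho_1,\rho_2,\rho_3)=(w\zeta,w\bar\zeta,w\eta)$. Comparing first arguments and then moduli shows that these numbers are pairwise multiplicatively independent.

Take $\gamma(\tau)=\operatorname{sgn}(\cos2\pi\tau)\,(1,1,1)$, made right-continuous. Then $T=\{1/4,3/4\}+\mathbb Z$, which gives (i).

For $j\ge1$, the integer $u_j$ is odd and $0<\eta^j<1$. So $2\operatorname{Re}\zeta^j=u_j-\eta^j$ has the same sign as $u_j$. The function in (ii) takes the two values $\pm u_jw^j$, and at $\tau=j\theta$ it equals $|u_j|w^j$. This proves (ii).

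Therefore $\sum_{n\ge0}|u_n|w^n$ is transcendental.
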